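\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Rt}{{\mathcal R}_{\rm tail}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\tb}{{\widetilde b}}
\newcommand{\tc}{{\widetilde c}}
\newcommand{\tO}{{\widetilde \Omega}}
\newcommand{\lt}{\triangleleft}
\newcommand{\cyl}{{\rm cyl}}
\newcommand{\stem}{{\rm stem}}
\newcommand{\bproof}{\noindent{\bf Proof~~}}
\newcommand{\eproof}{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{Tail Observables in Extended Percolation Models\\ of Causal Set Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
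In extended percolation models of causal set growth, stem sets are known to generate the covariant observables up to sets of measure zero. We prove that they generate the larger algebra of tail events, which need only be invariant under relabelling finitely many elements, and that stems with a single maximal element suffice. The sole exception is a final era of Forest dynamics, whose additional tail events we describe. The main step is to show that every generalised percolation with $t_k>0$ for some $k\ge2$ almost surely grows a causal set with exactly one order-invariant measure. It follows that, Forests aside, the probabilities of stem events single out an extended percolation model among all generally covariant dynamics, Bell causal or not.
\end{abstract}

\section{Introduction}

The classical sequential growth models of Rideout and Sorkin \cite{RS} build a causal set (causet) through a random sequence of births. The order of birth labels the elements, and this label is meant to be gauge. The models therefore pose a precise version of the problem of observables: which questions about the outcome are free of the labelling, and what do they mean?

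The basic family, generalised percolation (GP), has couplings $t_0=1$ and $t_k\ge0$. Element $n+1$ picks a subset $X_{n+1}$ of $[n]=\{1,\dots,n\}$, independently of all earlier choices, with
\begin{equation}\label{gp}
\Prob(X_{n+1}=X)=\frac{t_{|X|}}{\lambda_n},\qquad \lambda_n=\sum_{k=0}^n\binom nk t_k ,
\end{equation}
and is placed above the members of $X_{n+1}$ and their ancestors. These models obey general covariance (GC): isomorphic finite labelled causets are equally likely. Varadarajan and Rideout \cite{VR} found all the dynamics obeying GC and a weak form of Bell causality. They consist of successive eras of GP and are called extended percolation (EP).

A stem is a finite subset of a causet that contains its own past, and the stem set $\stem(b)$ is the event that some stem is isomorphic to $b$. Brightwell, Dowker, Garc\'{\i}a, Henson and Sorkin \cite{BDGHS} proved that in a GP every covariant event agrees almost surely with an event built from stem sets. Dowker and Surya \cite{DS} extended this to every EP. For dynamics with infinitely many breaks, Dowker and Zalel \cite{DZ} showed that one needs only principal stems, those with a single maximal element.

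All three results concern events invariant under {\it every} relabelling. But GC says only that the measure is invariant under relabellings of {\it finitely many} elements. The events with this weaker invariance are the tail events, and they include every asymptotic property of the sequence of unlabelled finite causets. They are analogous to asymptotic charges in a gauge theory, which are unchanged by gauge transformations of compact support. Such an event could record information about the order of birth that never fades, although the completed causet does not contain it. Section 4.2 shows that GC alone allows this, even when stems determine the causet.

We prove that in an EP it happens only if the final era is the Forest dynamics. Otherwise every tail event agrees almost surely with an event built from principal stem sets. This enlarges the algebra of events covered by \cite{DS} and reduces the family that generates it.

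The proof uses the order-invariant measures of Brightwell and Luczak \cite{BL1,BL2}, which are the generally covariant ways of growing one fixed causet. A theorem of Brightwell \cite{Bri}, as interpreted in \cite{BL2}, gives uniqueness of this measure when the number of elements unrelated to any given one is uniformly bounded. That hypothesis fails already for transitive percolation and for the binary growth model studied by Georgiou \cite{Geo}. We prove uniqueness for every GP with $t_k>0$ for some $k\ge2$, with no further condition on the couplings.

Two ideas in the proof come from elsewhere. The use of the FKG inequality on order-preserving maps is due to Shepp \cite{Shepp} and Fishburn \cite{Fish}; a related coupling of initial segments appears in \cite{Vir}. The strategy of making discrepancies of opposite sign cancel is modelled on Liggett's treatment of the exclusion process \cite{Lig}. Our description of the Forest case is close to the known boundary theory of random recursive trees \cite{EGW,Zhang}, and is included to complete the classification.

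Section 2 sets out what we need about EP and order-invariant measures. Section 3 proves the main result. Section 4 turns to dynamics that need not be Bell causal. The appendix contains the estimates on the stems of a GP.

\section{EP}

Let $\tO$ be the set of labelled causets, that is, partial orders $\prec$ on $\bN=\{1,2,\dots\}$ in which $i\prec j$ implies $i<j$. For $\tc\in\tO$, let $\tc(n)$ be its restriction to $[n]$, and let $c$ and $c(n)$ be the unlabelled versions. A finite labelled causet $\tb$ with $k$ elements defines the cylinder $\cyl(\tb)=\{\tc:\tc(k)=\tb\}$. The cylinders generate the measurable sets, and a dynamics is a probability measure on these.

A measurable set is {\sl covariant} if it is closed under isomorphism. It is a {\sl tail set} if it is closed under those isomorphisms that move finitely many labels. These two classes form sigma algebras $\R$ and $\Rt$. Write $\R(\cS)$ for the sigma algebra generated by the stem sets, and $\R(\hS)$ for the one generated by the sets $\stem(b)$ with $b$ principal. Then
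\[
\R(\hS)\subset\R(\cS)\subset\R\subset\Rt .
\]

Let $\sigma_k$ exchange the labels $k$ and $k+1$ when those elements are unrelated, and do nothing otherwise. Any two natural labellings of a finite causet are connected by such exchanges. Hence a measure obeys GC if and only if it is invariant under every $\sigma_k$.

We use the terminology of \cite{DS}. Write $a\lt b$ for the causet obtained by putting all of $b$ above all of $a$. If $a$ is finite, $a\lt b$ has a {\sl break} with past $a$. An EP runs a GP for a prescribed number of stages, then runs another GP wholly above the result, and so on. The length and couplings of each era may depend on the unlabelled causet grown in the earlier eras. Every EP obeys GC.

Either all eras are finite, and the causet has infinitely many breaks, or an infinite last era grows on top of a finite {\sl tower} $\tau$, which may be empty. The causet grown in that era is the {\sl yertle}. There are countably many finite towers, and each is of one of three types, according to the couplings of its last era.

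\begin{enumerate}[(a)]
\item {\sl Dust:} $t_k=0$ for all $k\ge1$. The yertle is the infinite antichain.
\item {\sl Forest:} $t_1>0$ and $t_k=0$ for all $k\ge2$. The yertle is almost surely one fixed unlabelled causet, consisting of infinitely many trees in which every element has infinitely many children \cite{BDGHS}.
\item {\sl Regular:} $t_k>0$ for some $k\ge2$.
\end{enumerate}

By Lemma 1 of \cite{DS}, a causet generated by the dynamics has a given finite tower $\tau$ as a stem exactly when its last era begins on top of $\tau$. This event therefore agrees almost surely with the principal stem set
\[
E_\tau=\stem(\tau\lt\bullet),
\]
where $\bullet$ is the one-element causet. Let $F\in\R(\hS)$ be the union of the $E_\tau$ over the towers of type (b).

Now fix an infinite causet $c$. A {\sl birth order} of $c$ is a sequence $x_1,x_2,\dots$ of distinct elements such that every $\{x_1,\dots,x_n\}$ is a stem. Following \cite{BL2}, a probability measure on birth orders is {\sl order-invariant} if the probability of each possible initial segment $x_1,\dots,x_n$ depends only on the set $\{x_1,\dots,x_n\}$. It is {\sl faithful} if the birth order almost surely exhausts $c$.

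We call $c$ {\sl uniquely ergodic} if it has finitely many stems of each cardinality, it has exactly one order-invariant measure $\nu_c$, and $\nu_c$ is faithful.

\begin{claim}\label{breaks}
A causet with infinitely many breaks is uniquely ergodic. So is $\tau\lt y$, if $\tau$ is finite and $y$ is uniquely ergodic.
\end{claim}

\bproof
Every stem either contains the past of a given break or is contained in it, so every birth order begins with that past. Order-invariance forces the past to be labelled uniformly among its natural labellings. With infinitely many breaks this determines the measure, which is realised by labelling the pieces between consecutive breaks uniformly and independently. For $\tau\lt y$, a measure is order-invariant exactly when it labels $\tau$ uniformly and then, independently, follows an order-invariant measure on $y$. Faithfulness and the finiteness of the number of stems are immediate in both cases.
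\eproof

\section{Main Result}

\begin{proposition}\label{main}
Let $\mu$ be any EP.
\begin{enumerate}[(i)]
\item For every $A\in\Rt$ there is $B\in\R(\hS)$ with $\mu((A\triangle B)\setminus F)=0$. If $A\in\R$, then $B$ can be chosen so that $\mu(A\triangle B)=0$.
\item Let $\tau$ be a Forest tower with $\mu(E_\tau)>0$. Up to sets of measure zero, the tail subsets of $E_\tau$ are generated by the weighted stem counts (\ref{Z}) of the yertle. Some of them do not agree almost surely with any covariant set.
\end{enumerate}
In particular, the principal stem sets generate $\Rt$ up to sets of measure zero if and only if $\mu(F)=0$.
\end{proposition}

Most of the work lies in the following statement.

\begin{proposition}\label{unique}
A GP with $t_k>0$ for some $k\ge2$ almost surely generates a uniquely ergodic causet.
\end{proposition}

We first deduce Proposition \ref{main} from Proposition \ref{unique}.

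\subsection{From unique ergodicity to observables}

\begin{lemma}\label{limit}
Let $c$ be uniquely ergodic, and let $Q_n$ be any stems of $c$ with $|Q_n|\to\infty$. For each $k$, the law of the first $k$ elements in a uniformly random natural labelling of $Q_n$ converges to their law under $\nu_c$. Moreover, every stem of $c$ lies in a principal stem.
\end{lemma}

\bproof
There are finitely many possible initial segments of each length. Any subsequence therefore has a further subsequence along which all these laws converge, and the limits define a probability measure on birth orders. Let $e(\cdot)$ count natural labellings. Each natural labelling of a stem $S\subset Q_n$ occurs as the initial segment with probability $e(Q_n\setminus S)/e(Q_n)$. So the limit is order-invariant and equals $\nu_c$.

By faithfulness, any given element has positive $\nu_c$-probability of being among the first $k$, for some $k$. It therefore lies in $Q_n$ for all large $n$. Finally, $c$ has infinitely many principal stems, so the $Q_n$ can be taken to be principal.
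\eproof

Let $\tb$ have $k$ elements and let $a$ be a finite causet with $|a|\ge k$. Define $\pi(\tb\,|\,a)$ to be the fraction of natural labellings of $a$ whose first $k$ elements form $\tb$. The next lemma is the standard description of conditioning on the tail; compare \cite{BL1}.

\begin{lemma}\label{tail}
Let $\mu$ obey GC. Let $D$ be a tail set on which, for every $\tb$, the numbers $\pi(\tb\,|\,c(n))$ converge almost surely to a measurable function $f_\tb$. Set $f_\tb=0$ off $D$. Then every tail set $A\subset D$ satisfies
\begin{equation}\label{cond}
\mu(A\cap\cyl(\tb))=\int_A f_\tb\,d\mu ,
\end{equation}
and $A$ agrees almost surely with a set in the sigma algebra generated by $D$ and the $f_\tb$.
\end{lemma}

\bproof
The measure $\mu(A\cap\cdot)$ is invariant under every $\sigma_k$. Under it, given $c(n)$, all labelled versions of $c(n)$ have equal weight. Each version comes from the same number of natural labellings, so
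\[
\mu(A\cap\cyl(\tb))=\int_A\pi(\tb\,|\,c(n))\,d\mu .
\]
Bounded convergence gives (\ref{cond}).

A finite relabelling changes only finitely many of the $c(n)$, so $f_\tb$ has an $\Rt$-measurable version. Thus $1_D\,\mu(\cyl(\tb)\,|\,\Rt)=f_\tb$ almost surely. Consider the measurable sets $C$ for which $1_D\,\mu(C\,|\,\Rt)$ has a version measurable with respect to $D$ and the $f_\tb$. They form a Dynkin system containing the cylinders, so they include every measurable set. Taking $C=A$ finishes the proof.
\eproof

Let $\Gamma$ be the set of causets $c$ such that, for every $\tb$, the number $\pi(\tb\,|\,a)$ has a limit $p_\tb(c)$ as $a$ runs through the stems of $c$ with $|a|\to\infty$. Set $p_\tb=0$ off $\Gamma$. The maximum and minimum of $\pi(\tb\,|\,a)$ over the $n$-element stems of $c$ are determined by finitely many stem sets. Hence $\Gamma\in\R(\cS)$, and each $p_\tb$ is $\R(\cS)$-measurable.

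\medskip
\noindent{\bf Proof of Proposition \ref{main}(i)~~}
By Lemma \ref{limit}, $\Gamma$ contains every uniquely ergodic causet. It also contains every tower topped by dust, since all large stems of a given size in such a causet are isomorphic. Claim \ref{breaks} and Proposition \ref{unique} now give
\begin{equation}\label{gamma}
\mu(F^c\setminus\Gamma)=0 .
\end{equation}
Apply Lemma \ref{tail} to $A\cap\Gamma$, with $D=\Gamma$. It yields $B_0\in\R(\cS)$ with $\mu((A\triangle B_0)\setminus F)=0$.

To pass to principal stems, it is enough to show that each $\stem(b)$ agrees almost surely with a set in $\R(\hS)$. Let $E\in\R(\hS)$ be the union of the $E_\tau$ over towers of types (a) and (b). On each of these $E_\tau$ the unlabelled causet is almost surely constant, so any covariant event either holds almost surely or fails almost surely there. Off $E$ the causet is almost surely uniquely ergodic. There, by Lemma \ref{limit}, $\stem(b)$ agrees with the union of the sets $\stem(a)$ over all principal $a$ that have $b$ as a stem. So $B_0$ can be replaced by a set $B\in\R(\hS)$.

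If $A$ is covariant, remove $F$ from $B$ and add those Forest sets $E_\tau$ on which $A$ holds almost surely. Then $\mu(A\triangle B)=0$.
\eproof

\noindent{\bf Proof of Proposition \ref{main}(ii)~~}
The tower can be relabelled by moving finitely many labels. Up to null sets, tail subsets of $E_\tau$ therefore correspond to tail sets of the yertle, and we may take $\tau$ to be empty.

Put $\theta=1/t_1$. Element $n+1$ is minimal with probability $\theta/(n+\theta)$, and has any given earlier element as its only parent with probability $1/(n+\theta)$. Let $h_n(x)$ count the elements of $[n]$ at or above $x$. For $n\ge x$, the ratio $h_n(x)/(n+\theta)$ is a bounded martingale. Call its limit $w(x)$.

By Fatou's lemma, the weights $w$ of the children of $x$ sum to at most $w(x)$, and those of the minimal elements sum to at most $1$. If these sums are restricted to $[n]$, the expected deficits are $1/(n+\theta)$ and $\theta/(n+\theta)$ respectively. Both inequalities are therefore almost surely equalities. By induction, the minimal elements of the complement of any stem have total weight $1$. For $\tb$ with $k$ elements, define
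\begin{equation}\label{Z}
Z_\tb=\sum w(x_1)\cdots w(x_k),
\end{equation}
where the sum is over the initial segments of birth orders that form $\tb$. For each $k$, the $Z_\tb$ sum to $1$.

The forest $\tc(n)$ has $n!/\prod_x h_n(x)$ natural labellings \cite{Knuth}. So a uniform one begins with $x_1,\dots,x_k$ with probability $\prod_{i\le k} h_n(x_i)/(n-i+1)$. Fatou's lemma gives $\liminf_n\pi(\tb\,|\,c(n))\ge Z_\tb$. Since $\pi(\cdot\,|\,c(n))$ and $Z$ are probability vectors on the same finite set, $\pi(\tb\,|\,c(n))\to Z_\tb$. By Lemma \ref{tail}, the $Z_\tb$ generate the tail sets up to null sets.

When $\tb$ is the two-element chain, $Z_\tb=\sum_{x\ {\rm minimal}}w(x)^2\ge w(1)^2$. Its mean is $\mu(\cyl(\tb))=1/(1+\theta)<1$. On the other hand, $\tc(n)$ is a chain with positive probability, and given this, $w(1)$ has mean $n/(n+\theta)$. So $Z_\tb$ has essential supremum $1$ and is not almost surely constant. Every covariant set has measure $0$ or $1$, which proves the last assertion.
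\eproof

\subsection{The overlap of two order-invariant measures}

In this subsection $c$ is a fixed causet. We compare two order-invariant measures by letting births occur at the points of a Poisson process.

For a stem $Q$ and $T>0$, let $O_T(Q)$ be the polytope of order-preserving maps $s:Q\to[0,T]$. We always extend $s$ to $c$ by giving it the value $T$ off $Q$. The polytope splits into congruent simplices, one for each natural labelling of $Q$. A uniform point of it is thus obtained by sorting $|Q|$ independent uniform times and assigning them according to an independent uniform natural labelling. In particular, for an interval $I\subset[0,T]$,
\begin{equation}\label{count}
\E\,|\{x\in Q:s_x\in I\}|=|Q|\,|I|/T .
\end{equation}

\begin{lemma}\label{couple}
If $J\subset Q$ are stems, uniform points $s^Q\in O_T(Q)$ and $s^J\in O_T(J)$ can be coupled so that $s^Q\le s^J$ everywhere.
\end{lemma}

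\bproof
The FKG inequality \cite{FKG} implies that two increasing functions on a finite distributive lattice have non-negative covariance under the uniform measure. Apply it to the order-preserving maps from $J$ to $\{T/R,2T/R,\dots,T\}$ and let $R\to\infty$. The same conclusion follows for continuous increasing functions on $O_T(J)$.

The restriction of $s^Q$ to $J$ has density proportional to $g(s)$, the volume of the set of extensions of $s$ to $Q$. Since $J$ is a stem, its values impose only lower bounds on the remaining ones. So $g$ is decreasing, and it is continuous. For any continuous increasing $\phi$,
\[
\E\,\phi(s^Q|_J)=\frac{\E\,[\phi(s^J)g(s^J)]}{\E\,g(s^J)}\le\E\,\phi(s^J).
\]
By Strassen's theorem \cite{Str}, these inequalities are equivalent to the existence of a coupling with $s^Q\le s^J$ on $J$. Off $J$ we have $s^J=T$.
\eproof

Let $\nu$ be order-invariant. Its {\sl law at time $T$} is the law of the set of the first $N_T$ elements born, where $N_T$ is an independent Poisson variable of mean $T$. This law determines $\nu$, for any single $T>0$. Suppose $Q$ has this law and, given $Q$, $s$ is uniform in $O_T(Q)$. By order-invariance, $s$ is distributed as the birth times up to $T$ when births occur at the points of a unit-rate Poisson process. Hence for $T'<T$ the stem $\{x:s_x\le T'\}$ has the law at time $T'$.

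For order-invariant $\nu_1$ and $\nu_2$, define the {\sl overlap}
\[
\omega(T)=\frac1T\sup\E\,|Q_1\cap Q_2|\ \le 1,
\]
where the supremum is over all couplings $(Q_1,Q_2)$ of their laws at time $T$.

Given such a coupling, put $J=Q_1\cap Q_2$. Call a random triple $(s^1,s^2,s^J)$ {\sl admissible} if $s^1,s^2\le s^J$ and, given $(Q_1,Q_2)$, its members are uniform in $O_T(Q_1)$, $O_T(Q_2)$ and $O_T(J)$ respectively. Admissible triples exist: sample $s^J$ and then use Lemma \ref{couple} twice.

For $T'<T$, let $Q_1',Q_2',J'$ be the sets on which the three functions are at most $T'$. Then $(Q_1',Q_2')$ couples the laws at time $T'$, and $J'\subset Q_1'\cap Q_2'$. By (\ref{count}),
\begin{equation}\label{key}
T'\omega(T')\ \ge\ \E\,|Q_1'\cap Q_2'|\ =\ \frac{T'}{T}\,\E\,|J|+\E\,|(Q_1'\cap Q_2')\setminus J'| .
\end{equation}

\begin{lemma}\label{mono}
The overlap is non-increasing in $T$. If it tends to $1$, then $\nu_1=\nu_2$.
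\end{lemma}

\bproof
For the first statement, drop the last term of (\ref{key}) and take the supremum over couplings. If the limit is $1$, then $\omega(1)=1$. At $T=1$ the bound
\[
\Prob(Q_1\ne Q_2)\le\E\,|Q_1\triangle Q_2|=2-2\,\E\,|Q_1\cap Q_2|
\]
can then be made arbitrarily small. So the two laws at time $1$ agree.
\eproof

We now give two criteria for uniqueness. A {\sl parent} of $x$ is a maximal element among the ancestors of $x$. For a birth order $(x_i)$, put
\[
G_{m,L}=|\{(j,i): m<j\le2m,\ i\le Lm,\ x_j\preceq x_i\}| .
\]

\begin{lemma}\label{crit}
Let $\nu$ be an order-invariant measure on $c$, and let $(x_i)$ have law $\nu$. Then $\nu$ is the only order-invariant measure on $c$ if either {\rm (A)} or {\rm (B)} holds.
\begin{enumerate}
\item[{\rm (A)}] Almost surely $|Q\setminus\{x_1,\dots,x_n\}|=o(n)$, uniformly over the stems $Q$ with $n$ elements.
\item[{\rm (B)}] There are integers $K\ge2$ and $M\ge 1$ such that:
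\begin{enumerate}
\item[{\rm (B1)}] every element has at most $K$ parents;
\item[{\rm (B2)}] almost surely, for all large $m$, every stem with at least $Mm$ elements omits at most $m/4$ of $x_1,\dots,x_{2m}$;
\item[{\rm (B3)}] $\liminf_{m}\E_\nu G_{m,L}/m<\infty$ for every integer $L\ge2$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\bproof
Let $\nu_1=\nu$, and let $\nu_2$ be any order-invariant measure. By Lemma \ref{mono} it suffices to show that $\delta=1-\lim_{T\to\infty}\omega(T)$ vanishes. Under (A), use the same Poisson variable for both measures. Then $|Q_1\cap Q_2|/T\to1$ in probability, so $\delta=0$ by Fatou's lemma.

Now assume (B), and suppose $\delta>0$. We will make the last term of (\ref{key}) of order $T$, which is incompatible with the convergence of $\omega$.

\medskip\noindent{\sl Step 1: Discrepancies of both signs.}
Fix an integer $L\ge3M/\delta$. By (B3) there is a constant $H$ with $\E_\nu G_{m,3L}\le Hm$ for infinitely many $m$. Let $m\to\infty$ through these values, and put
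\[
T'=Lm,\qquad T=2Lm .
\]
Choose a coupling at time $T$ with $\E\,|J|\ge T\omega(T)-1$. Realise $Q_1$ as $\{x_1,\dots,x_{N_T}\}$, and choose an admissible triple.

Let $\Delta=|Q_1'\setminus Q_2'|$. Then $\E\Delta\ge T'(1-\omega(T'))=(\delta-o(1))T'$. Also $\Delta\le|Q_1'|$, which is Poisson with mean $T'$, so
\[
\E\Delta\le\delta T'/2+T'\,\Prob(\Delta\ge\delta T'/2)+\sqrt{T'} .
\]
Hence $\Prob(\Delta\ge\delta T'/2)\ge\delta/2-o(1)$. Moreover $|Q_2'\setminus Q_1'|-\Delta=|Q_2'|-|Q_1'|$ is $o(T')$ in probability. For large $m$, the following therefore hold together with probability at least $\delta/3$:
\begin{itemize}
\item both $Q_1'\setminus Q_2'$ and $Q_2'\setminus Q_1'$ have at least $\delta T'/3\ge Mm$ elements;
\item the conclusion of (B2) holds at $m$;
\item $N_T\le3Lm$.
\end{itemize}
Call this event $\mathcal E$.

\medskip\noindent{\sl Step 2: Common ancestors.}
Fix an integer $N$ and a number $0<\gamma<1/2$ with
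\[
H/N\le\delta/24,\qquad 2\gamma LK^N\le\delta/24 .
\]
These do not depend on $m$. Write $U_y=\{v\in J:v\succeq y\}$. Call $y\in\{x_{m+1},\dots,x_{2m}\}$ {\sl good} if $\mathcal E$ occurs and:
\begin{enumerate}[(1)]
\item $y\preceq z_1$ for some $z_1\in Q_1'\setminus Q_2'$, and $y\preceq z_2$ for some $z_2\in Q_2'\setminus Q_1'$;
\item $|U_y|\le N$;
\item no $v\in U_y$ has $T'<s^J_v<T'+\gamma T$.
\end{enumerate}
Note that (1) implies $y\in J$.

On $\mathcal E$, apply (B2) to the stems generated by $Q_1'\setminus Q_2'$ and by $Q_2'\setminus Q_1'$. It follows that at least $m/2$ of the $m$ candidates satisfy (1). Also $J\subset\{x_1,\dots,x_{3Lm}\}$ on $\mathcal E$, so at most $G_{m,3L}/N$ candidates fail (2).

If $y$ satisfies (2) and $v\in U_y$, then $y$ is reached from $v$ by passing to a parent at most $N-1$ times. By (B1), a given $v$ accounts for at most $K^N$ such $y$. By (\ref{count}), the expected number of $v\in J$ with $T'<s^J_v<T'+\gamma T$ is at most $\gamma T=2\gamma Lm$. So the expected number of candidates satisfying (2) but not (3) is at most $2\gamma LK^Nm$. Altogether,
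\begin{equation}\label{good}
\E\,|\{\mbox{good }y\}|\ \ge\ \frac{\delta m}{6}-\frac{Hm}{N}-2\gamma LK^Nm\ \ge\ \frac{\delta m}{12}.
\end{equation}

\medskip\noindent{\sl Step 3: Resampling.}
Let $s\in O_T(Q)$, $x\in Q$ and $u\in[0,1]$. An {\sl update at $x$} replaces $s_x$ by $(1-u)a+ub$. Here $a$ is the largest value of $s$ below $x$, or $0$ if there is none, and $b$ is the smallest value above $x$, or $T$ if there is none. For $x\notin Q$ the update does nothing.

If $u$ is uniform, an update preserves the uniform measure on $O_T(Q)$. Applying it to all three functions with the same $x$ and $u$ preserves $s^1,s^2\le s^J$. Indeed, if $x\in J$ this holds because $a$ and $b$ are increasing in $s$, and if $x\notin J$ then $s^J_x=T$.

Now visit each element of $Q_1\cup Q_2$ once, every element before its ancestors, in an order depending only on $(Q_1,Q_2)$. At each element toss an independent fair coin. According to the result, either skip the element or update all three functions there with a fresh uniform $u$. The outcome $(\hat s^1,\hat s^2,\hat s^J)$ is again admissible.

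Condition on everything before the sweep. Let $y$ be good, and fix $z_1,z_2$ as in (1). Neither lies in $J'$. Consider the event that
\begin{itemize}
\item $z_1$, $z_2$ and all elements of $U_y\setminus J'$ are skipped;
\item every element of $U_y\cap J'$ is updated with $u>1-\gamma/N$.
\end{itemize}
By (2), it has probability at least $\kappa=\frac14(\gamma/2N)^N$. On this event,
\[
\hat s^1_y\le\hat s^1_{z_1}=s^1_{z_1}\le T',\qquad \hat s^2_y\le\hat s^2_{z_2}=s^2_{z_2}\le T' .
\]

We claim that nevertheless $\hat s^J_y>T'$. By (3), $s^J$ is at least $T'+\gamma T$ on $U_y\setminus J'$, and it equals $T$ off $J$. These values do not change. Let $v_1,\dots,v_r$, with $r\le N$, be the elements of $U_y\cap J'$ in the order visited. Every element above $v_i$ lies outside $J$, lies in $U_y\setminus J'$, or is an earlier $v_l$. The update at $v_i$ gives a value at least $ub>b-\gamma T/N$. By induction on $i$,
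\[
\hat s^J_{v_i}>T'+\gamma T-i\gamma T/N\ge T' .
\]
Thus $\hat s^J>T'$ throughout $U_y$, which proves the claim.

So each good $y$ is counted in the last term of (\ref{key}), for the new triple, with conditional probability at least $\kappa$. Combining this with (\ref{good}) gives
\[
\omega(Lm)-\omega(2Lm)\ \ge\ \frac{\kappa\delta}{12L}-\frac1{2Lm}
\]
for arbitrarily large $m$. The left side tends to zero, a contradiction.
\eproof

\subsection{Proof of Proposition \ref{unique}}

We first construct an order-invariant measure on the causet that has been grown. The device of attaching random marks to elements is taken from \cite{BL1}.

The level of an element is the length of the longest chain below it. In a regular GP, all levels are almost surely finite \cite[Lemma 4]{BDGHS}. Give the elements of $\tc$ independent uniform marks in $[0,1]$. List the elements level by level, and by increasing mark within a level. This defines a new labelled causet $c^*\cong\tc$. Let $x_i$ be the position in the list of the $i$th element born. Then $(x_i)$ is a birth order that exhausts $c^*$, and relabelling $c^*$ by it gives back $\tc$. Let $\nu$ be a regular conditional law of $(x_i)$ given $c^*$. It is almost surely faithful.

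Let $\sigma_k$ act on marked causets by moving the marks with the elements. By GC it preserves their law. It leaves $c^*$ unchanged, and it exchanges $x_k$ and $x_{k+1}$ whenever they are unrelated. Hence $\nu$ is almost surely invariant under all these countably many exchanges, and so is order-invariant.

Let $K=\sup\{k:t_k>0\}$. The appendix proves the following about $\tc$, with its own birth order $1,2,\dots$.
\begin{itemize}
\item Almost surely there are finitely many stems of each cardinality (Lemma A-2).
\item If $K=\infty$, the property in (A) holds almost surely (Claim A-3).
\item If $K<\infty$, the properties in (B1) and (B2) hold almost surely for a non-random $M$, and $\E\,G_{m,L}\le mL^K$ (Claim A-4).
\end{itemize}
An almost sure property of $\tc$ holds $\nu$-almost surely for almost every $c^*$. When $K<\infty$, Fatou's lemma also gives
\[
\E\Big[\liminf_m\E_\nu G_{m,L}/m\Big]\le L^K ,
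\]
so (B3) holds for almost every $c^*$. By Lemma \ref{crit}, $\nu$ is the only order-invariant measure on $c^*$. Thus $c^*$, and with it $\tc$, is almost surely uniquely ergodic.
\eproof

\section{Beyond Bell Causality}

\subsection{Stem probabilities fix the dynamics}

The formula for $p_\tb(c)$ involves the stems of $c$ but no coupling constants. The results above therefore also constrain dynamics that are not assumed to be Bell causal.

\begin{corollary}
Let $\mu$ be an EP with $\mu(F)=0$, and let $\mu'$ be any dynamics obeying GC. Suppose that on $\R(\cS)$ the measure $\mu'$ is absolutely continuous with respect to $\mu$, with $\R(\cS)$-measurable density $h$. Then $\mu'=h\mu$ on all measurable sets of labelled causets. In particular, if $\mu'$ and $\mu$ agree on finite intersections of stem sets, then $\mu'=\mu$.
\end{corollary}

\bproof
By (\ref{gamma}), $\mu(\Gamma)=1$. Since $\Gamma\in\R(\cS)$, also $\mu'(\Gamma)=1$. Applying (\ref{cond}) first to $\mu'$ and then to $\mu$ gives
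\[
\mu'(\cyl(\tb))=\int p_\tb\,d\mu'=\int p_\tb\,h\,d\mu=\int_{\cyl(\tb)}h\,d\mu .
\]
The cylinders determine a measure. For the last statement, agreement on finite intersections of stem sets implies agreement on $\R(\cS)$, so $h=1$.
\eproof

The hypothesis on $F$ cannot be dropped. Forest dynamics with different values of $t_1$ agree on all covariant events but have different transition probabilities.

Proposition \ref{main} also identifies the tail sigma algebra, and hence the Poisson boundary, of the Markov chain $c(1),c(2),\dots$ of unlabelled finite causets. That sigma algebra lies between $\R(\cS)$ and $\Rt$. When $\mu(F)=0$, it is therefore generated by the principal stem sets up to null sets.

\subsection{Why general covariance is not enough}

The proofs in \cite{BDGHS,DS} rest on controlling rogues, the causets that are not determined by their stems. For tail events this does not suffice, as a variant of Example 1 of \cite{BL2} shows.

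Let $c$ consist of two chains $a_1\prec a_2\prec\cdots$ and $b_1\prec b_2\prec\cdots$, together with the relations $a_i\prec b_j$ and $b_i\prec a_j$ for $j>4i$. Each element is unrelated to only finitely many others. All levels are finite, so $c$ is not a rogue \cite{BDGHS}.

Fix $q\in\{1/2,3/5\}$. At each stage, independently, extend the first chain with probability $q$ and the second with probability $1-q$. Condition on obtaining a birth order of $c$. This event has positive probability, as one sees by starting with a long alternating segment and applying the law of large numbers. The conditioned measure is order-invariant, since both the probability of an initial segment and the chance of continuing it legally depend only on its set of elements. Under this measure, the longest chain in $c(n)$ has $(q+o(1))n$ elements.

The equal mixture of the two measures induces a dynamics that obeys GC and gives every covariant event probability $0$ or $1$. Yet the tail event that the longest chain in $c(n)$ has $(1/2+o(1))n$ elements has probability $1/2$. Proposition \ref{unique} excludes this behaviour in every regular GP.

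\begin{thebibliography}{99}

\bibitem{RS} D.~P. Rideout and R.~D. Sorkin, {\it A classical sequential growth dynamics for causal sets}, Phys. Rev. {\bf D61} (2000) 024002.

\bibitem{VR} M.~Varadarajan and D.~Rideout, {\it A general solution for classical sequential growth dynamics of causal sets}, gr-qc/0504066.

\bibitem{BDGHS} G.~Brightwell, H.~F. Dowker, R.~S. Garc\'{\i}a, J.~Henson and R.~D. Sorkin, {\it ``Observables'' in causal set cosmology}, Phys. Rev. {\bf D67} (2003) 084031.

\bibitem{DS} F.~Dowker and S.~Surya, {\it Observables in extended percolation models of causal set cosmology}, gr-qc/0504069.

\bibitem{DZ} F.~Dowker and S.~Zalel, {\it Observables for cyclic causal set cosmologies}, arXiv:2212.01149.

\bibitem{BL1} G.~Brightwell and M.~Luczak, {\it Order-invariant measures on causal sets}, Ann. Appl. Probab. {\bf 21} (2011) 1493--1536.

\bibitem{BL2} G.~Brightwell and M.~Luczak, {\it Order-invariant measures on fixed causal sets}, Combin. Probab. Comput. {\bf 21} (2012) 330--357.

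\bibitem{Bri} G.~Brightwell, {\it Linear extensions of infinite posets}, Discrete Math. {\bf 70} (1988) 113--136.

\bibitem{Geo} N.~Georgiou, {\it The random binary growth model}, Random Structures Algorithms {\bf 27} (2005) 520--552.

\bibitem{Shepp} L.~A. Shepp, {\it The FKG inequality and some monotonicity properties of partial orders}, SIAM J. Algebraic Discrete Methods {\bf 1} (1980) 295--299.

\bibitem{Fish} P.~C. Fishburn, {\it A correlational inequality for linear extensions of a poset}, Order {\bf 1} (1984) 127--137.

\bibitem{Vir} J.~T. Virtanen, {\it An inclusion coupling of prefix laws and the Chan--Pak rank inequality for all finite posets}, arXiv:2610.25227.

\bibitem{Lig} T.~M. Liggett, {\it Coupling the simple exclusion process}, Ann. Probab. {\bf 4} (1976) 339--356.

\bibitem{EGW} S.~N. Evans, R.~Gr\"ubel and A.~Wakolbinger, {\it Trickle-down processes and their boundaries}, arXiv:1010.0453.

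\bibitem{Zhang} S.~Zhang, {\it Recursive paintboxes and the Martin boundary of the Hoffman rooted-tree graph}, arXiv:2609.30135.

\bibitem{Knuth} D.~E. Knuth, {\it The Art of Computer Programming}, Vol.~3, Section 5.1.4, Addison-Wesley, 1973.

\bibitem{FKG} C.~M. Fortuin, P.~W. Kasteleyn and J.~Ginibre, {\it Correlation inequalities on some partially ordered sets}, Commun. Math. Phys. {\bf 22} (1971) 89--103.

\bibitem{Str} V.~Strassen, {\it The existence of probability measures with given marginals}, Ann. Math. Statist. {\bf 36} (1965) 423--439.

\end{thebibliography}

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: The Stems of a Regular GP}

Fix a GP with $K=\sup\{k:t_k>0\}\in\{2,3,\dots,\infty\}$. By (\ref{gp}), $X_{n+1}$ lies in a given $j$-element subset of $[n]$ with probability $\lambda_j/\lambda_n$.

\medskip
\noindent{\bf Lemma A-1:} If $1<\alpha<K$, there is $n_0\ge1$ such that $\lambda_j/\lambda_n\le(j/n)^\alpha$ whenever $n\ge j\ge n_0$.

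\medskip
\bproof
If $t_k>0$, then
\[
\Prob(|X_{n+1}|<k)\le\frac{\sum_{i<k}t_i\binom ni}{t_k\binom nk}\to0 .
\]
So $\E\,|X_{n+1}|\ge\alpha$ for all large $n$. For such $n$, symmetry and Bernoulli's inequality give
\[
\frac{\lambda_{n-1}}{\lambda_n}=\Prob(n\notin X_{n+1})=1-\frac{\E\,|X_{n+1}|}{n}\le1-\frac\alpha n\le\Big(\frac{n-1}{n}\Big)^\alpha .
\]
Multiplying these bounds proves the lemma.
\eproof

\noindent{\bf Lemma A-2:} Let $3/2<\alpha<K$, and put $I_0=\int_0^\infty\log(1+y^{-3/2})\,dy<\infty$. Almost surely $\tc$ has finitely many stems of each cardinality, and for all large $n$ every stem $\{m_1<\dots<m_n\}$ satisfies
\begin{equation}\label{stems}
\sum_{i=1}^n\log\frac{m_i}{i}\ \le\ \frac{(I_0+1)\,n}{\alpha-3/2}.
\end{equation}

\bproof
The set $\{m_1<\dots<m_n\}$ is a stem exactly when $X_{m_i}\subset\{m_1,\dots,m_{i-1}\}$ for every $i$. This has probability $\prod_i\lambda_{i-1}/\lambda_{m_i-1}$.

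Since $m_i\ge i$, Lemma A-1 bounds each factor with $i>n_0$ by $(i/m_i)^\alpha$. It also shows that $\lambda_{m-1}$ is at least a constant times $m^\alpha$, so the first $n_0$ factors obey the same bound up to a constant. The probability is thus at most $C\prod_i(i/m_i)^\alpha$, with $C$ independent of $n$ and the $m_i$.

Let $W_n$ be the sum of $\prod_i(m_i/i)^{\alpha-3/2}$ over the $n$-element stems. Then
\[
\E W_n\le C\sum_{m_1<\dots<m_n}\ \prod_{i=1}^n\Big(\frac n{m_i}\Big)^{3/2}
\le C\prod_{m\ge1}\Big(1+\Big(\frac nm\Big)^{3/2}\Big)\le Ce^{I_0n}.
\]
Each stem contributes at least $1$ to $W_n$, so there are almost surely finitely many. By Markov's inequality and the Borel--Cantelli lemma, $W_n\le e^{(I_0+1)n}$ for all large $n$. This implies (\ref{stems}).
\eproof

\noindent{\bf Claim A-3:} If $K=\infty$, then almost surely $|Q\setminus[n]|=o(n)$, uniformly over the stems $Q$ with $n$ elements.

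\medskip
\bproof
If $|Q\setminus[n]|=r$, the last $r$ elements of $Q$ satisfy $m_i\ge i+r$, and so $m_i/i\ge1+r/n$. All terms in (\ref{stems}) are non-negative. Hence, for large $n$,
\[
\frac rn\log\Big(1+\frac rn\Big)\le\frac{I_0+1}{\alpha-3/2}.
\]
Let $\alpha$ tend to infinity through the integers.
\eproof

\noindent{\bf Claim A-4:} If $K<\infty$, then almost surely every element has at most $K$ parents, and $\E\,G_{m,L}\le mL^K$ for $L\ge2$. Moreover, there is a constant $M$ such that almost surely, for all large $m$, every stem omitting more than $m/4$ elements of $[2m]$ has fewer than $Mm$ elements.

\medskip
\bproof
The parents of $n+1$ lie in $X_{n+1}$, which has at most $K$ members. Let $h_n(j)$ count the elements of $[n]$ at or above $j$. Given the past, it increases at the next stage with probability at most $Kh_n(j)/n$. Therefore
\[
\E\,h_n(j)\le\prod_{i=j}^{n-1}(1+K/i)\le(n/j)^K .
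\]
Summing over $m<j\le2m$, with $n=Lm$, gives the bound on $G_{m,L}$.

For the last assertion, take
\[
\alpha=7/4,\qquad C_1=4(I_0+1),\qquad \eta=e^{-2C_1}/5,\qquad \beta=\frac{1-\eta^\alpha}{1-\eta}>1 .
\]
Choose an integer $M\ge3$ with $8eM(2/M)^\beta\le8^{-8}$. Let $m\ge4$ satisfy $2\eta m\ge n_0$, and put $r=\lfloor m/4\rfloor\ge m/8$.

Fix $U\subset[2m]$ with $|U|>m/4$. For $n\ge2m$, let $u_n$ count the elements of $[n]$ at or above some element of $U$, and put $v_n=n-u_n$. Note that $u_n\ge r+1$. If $v_n>\eta n$, the conditional probability that $u_{n+1}=u_n+1$ is
\[
1-\frac{\lambda_{v_n}}{\lambda_n}\ \ge\ 1-\Big(1-\frac{u_n}{n}\Big)^\alpha\ \ge\ \frac{\beta u_n}{n},
\]
by Lemma A-1 and the concavity of $1-(1-p)^\alpha$ on $[0,1-\eta]$.

The function $\psi(u)=1/\binom{u-1}{r}$ satisfies $\psi\le1$ and $\psi(u+1)=(1-r/u)\psi(u)$ for $u\ge r+1$. So, while $v_n>\eta n$, the conditional expectation of $\psi(u_{n+1})$ is at most $e^{-\beta r/n}\psi(u_n)$. Let $\mathcal H_U$ be the event that $v_n>\eta n$ for all $2m\le n<Mm$. Iterating gives
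\[
\E\,[\psi(u_{Mm})\,1_{\mathcal H_U}]\le(2/M)^{\beta r}.
\]
On the other hand, $\psi(u_{Mm})\ge(r/eMm)^r\ge(8eM)^{-r}$. Hence
\[
\Prob(\mathcal H_U)\le\big(8eM(2/M)^\beta\big)^r\le8^{-m}.
\]
There are at most $4^m$ choices of $U$. By the Borel--Cantelli lemma, almost surely no $\mathcal H_U$ occurs once $m$ is large.

Now let $m$ be large, and let $Q$ be a stem omitting such a set $U$. No element of $Q$ is at or above an element of $U$, so $|Q\cap[n]|\le v_n\le\eta n$ for some $2m\le n<Mm$. Put $l=\lceil\eta n\rceil\le2\eta n$.

Suppose $|Q|\ge2l$. Its first $2l$ elements form a stem, and the last $l$ of these exceed $n$. For this stem, the left side of (\ref{stems}) is at least
\[
l\log\frac n{2l}\ \ge\ l\log\frac1{4\eta}\ >\ 2C_1l .
\]
The right side equals $2C_1l$, contradicting Lemma A-2. Therefore $|Q|<2l\le4\eta n<Mm$.
\eproof

\end{document}
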